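\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\newcommand{\Sdot}{S_{\bullet}}
\newcommand{\phat}{^{\scriptscriptstyle\wedge}_{p}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aE}{\mathcal{E}}
\newcommand{\aF}{\mathcal{F}}
\newcommand{\aH}{\mathcal{H}}
\newcommand{\aL}{\mathcal{L}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aS}{\mathcal{S}}
\newcommand{\aV}{\mathcal{V}}
\newcommand{\aW}{\mathcal{W}}
\newcommand{\aX}{\mathcal{X}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main-l}{Localization Theorem}
\newtheorem*{main-d}{D\'evissage Theorem}
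\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[D\'evissage for Postnikov towers]
{A short proof of the d\'evissage theorem for Postnikov towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the d\'evissage theorem of Blumberg and
Mandell, which underlies the localization sequence
$K(\bZ)\to K(ku)\to K(KU)$. The proof applies to any bounded
$t$-structure. It compares spaces of two- and three-dimensional grids
of cocartesian squares by means of a terminal object and four natural
transformations, in place of the Additivity and Fibration Theorems.
\end{abstract}

\maketitle

\section*{Introduction}

Quillen's localization and d\'evissage theorems \cite{Quillen} relate
the $K$-theory of a discrete valuation ring to that of its residue field
and its fraction field. Rognes conjectured similar relations for ring
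spectra, with a periodicity element in the role of the uniformizer; see
\cite{AR}. Blumberg and Mandell \cite{BM} established them for complex
$K$-theory and its Adams summand.

\begin{main-l}
Let $R$ be $ku$, $\ell$, or $\ell\phat$, with Bott element $\beta$.
The transfer and the localization map belong to a cofiber sequence of
spectra
\[
K(\pi_0R)\to K(R)\to K(R[\beta^{-1}])\to \Sigma K(\pi_0R).
\]
\end{main-l}

The difficulty lies in identifying the first term, and this is
accomplished by the main theorem of \cite{BM}. For a connective
$S$-algebra $R$ with $\pi_0R$ left Noetherian, write $\aP_R$ for the
category of left $R$-modules $X$ such that $\bigoplus_n\pi_nX$ is
finitely generated over $\pi_0R$. Write $K'(R)$ for its Waldhausen
$K$-theory, and $K'(\pi_0R)$ for Quillen's $K$-theory of the finitely
generated left $\pi_0R$-modules.

\begin{main-d}
For every such $R$, the spectra $K'(\pi_0R)$ and $K'(R)$ are isomorphic
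in the stable category. The isomorphism is natural for restriction of
scalars along maps $R\to R'$ that make $\pi_0R'$ a finitely generated
left $\pi_0R$-module.
\end{main-d}

The original proof adds one Postnikov stage at a time. It describes the
relative term by Waldhausen's cofiber sequence, simplifies it with the
Swallowing Lemma and Quillen's Theorem~A, and then contracts it. The
shortest proof previously known to us is Barwick's \cite{Barwick}. He
proves the Theorem of the Heart, the corresponding statement for any
bounded $t$-structure on a stable $\infty$-category, by combining the
self-duality of the $K$-theory of exact $\infty$-categories with the
Fibration Theorem of \cite{BarwickK}, which in turn rests on additivity.
General d\'evissage theorems are studied in \cite{Raptis,Mochizuki},
and Efimov \cite{Efimov} has recently obtained a sharp extension of
Barwick's theorem to negative degrees.

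The purpose of this paper is to prove the Theorem of the Heart, and with
it the D\'evissage Theorem, directly from the definition of the $\Sdot$
construction. We consider grids of cocartesian squares whose horizontal
arrows have cofibers in $\aC_{\le0}$ and whose vertical arrows have
cofibers in $\aC_{\ge1}$. Truncation deforms the space of these grids
onto a delooping of the $K$-theory of the heart. On the other hand,
every object is an extension of an object of $\aC_{\le0}$ by one of
$\aC_{\ge1}$, so attaching a fixed object to all the entries of a grid
is a vertical move followed by a horizontal move. It is therefore
homotopic to the identity. This lets us add a third, unrestricted,
direction, and the resulting space is computed by a terminal object.

Apart from basic properties of stable $\infty$-categories, this argument
uses only the homotopy invariance of geometric realization and the
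simplicial form of Quillen's Theorem~B. It uses no additivity,
fibration, approximation, or resolution theorem, and no induction on the
length of a Postnikov tower. Waldhausen's results enter the proof of the
D\'evissage Theorem only to interpret the conclusion: $K$-theory is a
connective spectrum with zeroth space $\Omega|w\Sdot|$, and it agrees
with Quillen's for exact categories.

Several ingredients have precedents. Arrays of squares with restricted
arrows, and homotopies built from truncation, are central to Neeman's
theorem of the heart for the $K$-theory of triangulated categories
\cite{Neeman}. The use of squares as a model for $K$-theory is well
established; see \cite{RS} for a recent account. Verifying the
hypothesis of Theorem~B by showing that translations are equivalences is
the method of Gillet and Grayson \cite{GG,Grayson}. Our two classes of
arrows form the factorization system of the $t$-structure \cite{FL}.
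What is new, as far as we know, is the combination of
Theorems~\ref{thmtrunc} and~\ref{thmfib} below and the resulting proof.

\section{The Main Argument}\label{secmain}

This section reduces the D\'evissage Theorem to four statements about
grids and a comparison of models, all proved in the later sections. It
ends by recalling how the Localization Theorem follows.

Let $\aC$ be a small stable $\infty$-category \cite[Chapter~1]{HA}. We
write $X/Q$ or $\cof f$ for the cofiber of $f\colon Q\to X$, and
$\Omega$ for $\Sigma^{-1}$. A square in $\aC$ is cocartesian if and only
if it induces an equivalence between the cofibers of two parallel sides.
By a \emph{class} we mean a full subcategory of $\aC$ that contains the
zero objects and is closed under extensions. For a class $\aL$, let
$S_p\aL$ be the space of diagrams $F\colon\Ar[p]\to\aL$ in which each
$F_{a,a}$ is zero and each square
\[
\xymatrix@-1pc{F_{a,b}\ar[r]\ar[d]&F_{a,c}\ar[d]\\
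F_{b,b}\ar[r]&F_{b,c}}
\]
is cocartesian in $\aC$. Put $B\aL=|\Sdot\aL|$. Realizations and fibers
are always meant in the homotopy invariant sense.

We use the $R$-modules of \cite{EKMM}. As in \cite{BM}, the Waldhausen
category $\aP_R$ has the usual weak equivalences, and its cofibrations
are the Hurewicz cofibrations. Let $\aP_R^0$ be the Waldhausen
subcategory of modules with homotopy concentrated in degree zero; its
cofibrations are the Hurewicz cofibrations that are injective on
$\pi_0$. Let $\aE_R$ be the exact category of finitely generated left
$\pi_0R$-modules. We have exact functors
\[
\aE_R\xleftarrow{\ \pi_0\ }\aP_R^0\longrightarrow\aP_R,
\]
and they commute with restriction of scalars.

Let $\aC_R$ be the full subcategory of the stable $\infty$-category of
left $R$-modules spanned by the objects of $\aP_R$. It is stable because
$\pi_0R$ is left Noetherian. The Postnikov $t$-structure
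\cite[7.1.1.13]{HA} restricts to a bounded $t$-structure on $\aC_R$,
whose heart $\aA_R$ is equivalent to $\aE_R$ by $\pi_0$. The following
routine comparison is proved in Section~\ref{seccompare}.

\begin{thm}\label{thmcompare}
There are compatible equivalences $|w\Sdot\aP_R|\to B\aC_R$ and
$|w\Sdot\aP_R^0|\to B\aA_R$. Moreover, $\pi_0$ induces an equivalence
$|w\Sdot\aP^0_R|\to|w\Sdot\aE_R|$.
\end{thm}

The essential statement is Barwick's Theorem of the Heart, which we
reprove.

\begin{thm}\label{thmheart}
If $\aC$ has a bounded $t$-structure with heart $\aA$, then
$B\aA\to B\aC$ is an equivalence.
\end{thm}

The D\'evissage Theorem follows from these two theorems. They show that
both exact functors above induce equivalences on $|w\Sdot(-)|$. Since
$K(\aW)$ is a connective spectrum with zeroth space $\Omega|w\Sdot\aW|$
for any Waldhausen category $\aW$ \cite[1.3, 1.5]{Wald}, we obtain
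natural equivalences of spectra
\[
K(\aE_R)\xleftarrow{\ \simeq\ }K(\aP_R^0)
\xrightarrow{\ \simeq\ }K(\aP_R)=K'(R).
\]
The left-hand spectrum is $K'(\pi_0R)$ by \cite[1.9]{Wald}.

The proof of Theorem~\ref{thmheart} uses one construction, for $k=2$ and
$k=3$.

\begin{defn}
A \emph{grid} is a diagram $[p_1]\times\dots\times[p_k]\to\aC$ in which
every square obtained by varying two coordinates is cocartesian. Given
classes $\aX,\aL_1,\dots,\aL_k$, consider the grids with entries in
$\aX$ whose arrows in direction $i$ have cofibers in $\aL_i$. The spaces
of such grids form a $k$-fold simplicial space, and we write
\[
G_{\aX}(\aL_1,\dots,\aL_k)
\]
for its realization. We omit the subscript when $\aX=\aC$.
\end{defn}

Parallel chains in a grid have the same cofibers. Recording the cofibers
in direction $i$ therefore defines a map
$c_i\colon G_{\aX}(\aL_1,\dots,\aL_k)\to B\aL_i$, natural for inclusions
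of classes. Section~\ref{secgrid} makes this precise and proves the next
two theorems.

\begin{thm}\label{thmcollapse}
Suppose that $\Sigma\aX\subset\aL_j$ for some $j$, and that
$\aL_i\subset\aX$ for all $i\ne j$. Then
\[
(c_i)_{i\ne j}\colon G_{\aX}(\aL_1,\dots,\aL_k)\longrightarrow
\prod_{i\ne j}B\aL_i
\]
is an equivalence.
\end{thm}

From now on $\aC$ carries a $t$-structure with heart $\aA$, indexed
homologically. We abbreviate
\[
\aH=\aC_{\le0},\qquad \aV=\aC_{\ge1}.
\]

\begin{thm}\label{thmhalf}
If the $t$-structure is bounded, then $B\aH\to B\aC$ and $B\aV\to B\aC$
are equivalences.
\end{thm}

The remaining two theorems are proved in Section~\ref{sechomotopy}.

\begin{thm}\label{thmtrunc}
The inclusion $G_{\aA}(\aA,\Sigma\aA)\to G(\aH,\aV)$ is an equivalence.
\end{thm}

\begin{thm}\label{thmfib}
The inclusion of the grids with $p_3=0$ gives a fiber sequence
\[
G(\aH,\aV)\longrightarrow G(\aH,\aV,\aC)\xrightarrow{\ c_3\ }B\aC.
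\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmheart}]
Consider the commutative diagram
\[
\xymatrix@C=4em{
B\aH\times B\aV\ar[d]_{\simeq}
&G(\aH,\aV,\aC)\ar[l]_{(c_1,c_2)}^{\simeq}\ar[r]^{(c_1,c_3)}\ar[d]
&B\aH\times B\aC\ar@{=}[d]\\
B\aH\times B\aC
&G(\aH,\aC,\aC)\ar[l]_{(c_1,c_2)}^{\simeq}\ar[r]^{(c_1,c_3)}_{\simeq}
&B\aH\times B\aC.
}
\]
The three marked horizontal maps are equivalences by
Theorem~\ref{thmcollapse}, and the left vertical map is one by
Theorem~\ref{thmhalf}. Hence the upper right map is an equivalence. Take
its fiber over the base point of $B\aC$. By Theorem~\ref{thmfib}, we
find that $c_1\colon G(\aH,\aV)\to B\aH$ is an equivalence. In the
diagram
\[
\xymatrix{
G_{\aA}(\aA,\Sigma\aA)\ar[r]^-{\simeq}\ar[d]_{c_1}^{\simeq}
&G(\aH,\aV)\ar[d]_{c_1}^{\simeq}\\
B\aA\ar[r]&B\aH\ar[r]^{\simeq}&B\aC,
}
\]
the other marked maps are equivalences by Theorems~\ref{thmcollapse},
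\ref{thmhalf}, and~\ref{thmtrunc}. So $B\aA\to B\aC$ is an equivalence.
\end{proof}

For completeness we deduce the Localization Theorem. The route is that
of \cite{BM}, and we claim no simplification here. Let $R$ be one of the
three commutative $S$-algebras in the statement, so that
$\pi_*R=Z[\beta]$ with $Z$ a principal ideal domain. For an $S$-algebra
$A$, let $\aF_A$ be the stable $\infty$-category of finite cell
$A$-modules; its $K$-theory is $K(A)$ \cite[\S7]{BGT}.

The kernel of $\aF_R\to\aF_{R[\beta^{-1}]}$ is $\aC_R$. Indeed, the
homotopy of a finite cell module is finitely generated over $Z[\beta]$,
and so is finitely generated over $Z$ if it is $\beta$-power torsion.
Conversely, $HZ\simeq R/\beta$ lies in the kernel, and each finitely
generated $Z$-module has a finite free resolution. Thus the kernel
contains $\aA_R$, and hence $\aC_R$. Free resolutions also show that
$\aF_{HZ}=\aC_{HZ}$.

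The induced functor $\aF_R/\aC_R\to\aF_{R[\beta^{-1}]}$ is conservative.
It is full on homotopy categories, since a map from a finite cell module
to $Y[\beta^{-1}]$ factors through a stage of the telescope. A full
conservative exact functor of triangulated categories is faithful. The
image contains $R[\beta^{-1}]$, so the functor is an equivalence. Now
for any thick subcategory $\aD$ of a small stable $\infty$-category
$\aF$, the sequence $K(\aD)\to K(\aF)\to K(\aF/\aD)$ is a cofiber
sequence \cite[1.6.4]{Wald}, \cite[Theorem~6.1]{HLS}. We obtain a
cofiber sequence
\[
K(\aC_R)\to K(R)\to K(R[\beta^{-1}]).
\]
The transfer is induced by the composite
$\aF_{HZ}=\aC_{HZ}\to\aC_R\to\aF_R$. The first functor is an equivalence
on hearts, so it is an equivalence on $K$-theory by
Theorem~\ref{thmheart}. As $K(HZ)\simeq K(Z)$ \cite[VI.4.3]{EKMM}, this
proves the Localization Theorem.

\begin{rem}
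The categories $\aP_R$ and $\aP_R^0$ are large, and we form their nerves
in a larger universe. Since $\aC_R$ is essentially small,
Theorem~\ref{thmcompare} shows that the resulting homotopy types are
small.
\end{rem}

\section{The Grid Construction and the Proof of
Theorems~\ref{thmcollapse} and~\ref{thmhalf}}\label{secgrid}

We use the following standard properties of realization. It preserves
levelwise equivalences and finite products, and it can be performed one
variable at a time. For a map from a simplicial space $Y_\bullet$ to a
fixed space, the fibers of the map from $|Y_\bullet|$ are the
realizations of the levelwise fibers. For an $\infty$-category $\aD$,
the nerve $[p]\mapsto\Map([p],\aD)$ realizes to the classifying space of
$\aD$, which is contractible if $\aD$ has a terminal object.

We begin with the definition of $c_i$. Let $\aS_p$ be the full
subcategory of $\Fun(\Ar[p],\aC)$ spanned by the points of $S_p\aC$.
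There is a functor
\[
c\colon\Fun([p],\aC)\to\aS_p,\qquad (cX)_{a,b}=X_b/X_a,
\]
natural in $[p]$. It sends a map of chains to an equivalence exactly
when the squares of that map are cocartesian. View a grid as a diagram
of chains in direction $i$, indexed by $I=\prod_{m\ne i}[p_m]$. Applying
$c$ gives a map from $I$ to the space $S_{p_i}\aC$. As $I$ is
contractible, the inclusion of constant maps
$S_{p_i}\aC\to\Map(I,S_{p_i}\aC)$ is an equivalence, natural in all the
variables. This defines $c_i$ as a map of multisimplicial spaces. Its
fibers are as follows.

\begin{lem}\label{lemfiber}
Let $J$ be a set of directions. Fix $F^i\in S_{p_i}\aC$ for $i\in J$,
and put $P=\bigoplus_{i\in J}\Omega F^i_{0,p_i}$. The fiber of
$(c_i)_{i\in J}$ over $(F^i)$ is the space of grids $X$ in the remaining
directions with values in $\aC_{P/}$, naturally in the remaining
simplicial variables. The layer of the full grid at position
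$(a_i)_{i\in J}$ is
\[
X\Big/\bigoplus_{i\in J}\Omega F^i_{0,a_i}.
\]
\end{lem}

\begin{proof}
Send a chain $X_0\to\dots\to X_p$ to the chain
$P_1\to\dots\to P_p\to X_0$, where $P_a$ is the fiber of $X_0\to X_a$.
By stability this is a self-equivalence of $\Fun([p],\aC)$, with inverse
given by $X_a=X_0/P_a$. Here $P_a=\Omega(cX)_{0,a}$, and restriction to
the row $F_{0,1}\to\dots\to F_{0,p}$ identifies $\aS_p$ with the
$\infty$-category of chains of that length. The fiber of $c$ over $F$ is
therefore the $\infty$-category of objects $X_0$ with a map
$\Omega F_{0,p}\to X_0$.

It follows that a grid with cofibers $F$ in direction $i$ is a diagram
$I\to\aC_{\Omega F_{0,p}/}$ whose underlying diagram $X$ is a grid. The
other layers $X/P_a$ impose no further condition, since they have the
same cofibers as $X$. This proves the lemma for one direction. For
several directions, repeat the argument, noting that a map from a
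constant diagram to $X$ is just a map to the initial entry of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcollapse}]
Fix $p_i$ and $F^i\in S_{p_i}\aL_i$ for $i\ne j$. It suffices to show
that the fiber over $(F^i)$, a simplicial space in the variable $p_j$,
has contractible realization. Apply Lemma~\ref{lemfiber}. Each entry of
the full grid is an extension of a sum of objects $F^i_{0,a_i}$ by an
entry of the chain $X$. As $\aL_i\subset\aX$, all entries lie in $\aX$
as soon as those of $X$ do. The fiber is thus the nerve of the
subcategory of $\aC_{P/}$ whose objects lie in $\aX$ and whose morphisms
have cofiber in $\aL_j$. The object $P\to0$ is terminal in this
subcategory, because the cofiber of $X\to0$ is $\Sigma X\in\aL_j$.
\end{proof}

Theorem~\ref{thmhalf} is usually deduced from additivity, as in
\cite[\S3]{BM}. It also follows from what we have just proved.

\begin{proof}[Proof of Theorem~\ref{thmhalf}]
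Let $\aX=\aC_{\ge n}$, so that $\Sigma\aX=\aC_{\ge n+1}\subset\aX$. By
Theorem~\ref{thmcollapse}, all four horizontal maps in the diagram
\[
\xymatrix{
B\aX\ar@{=}[d]&G_{\aX}(\aX,\Sigma\aX)\ar[l]_-{c_1}\ar[r]^-{c_2}\ar[d]
&B(\Sigma\aX)\ar[d]\\
B\aX&G_{\aX}(\aX,\aX)\ar[l]_-{c_1}\ar[r]^-{c_2}&B\aX
}
\]
are equivalences. Hence $B\aC_{\ge n+1}\to B\aC_{\ge n}$ is an
equivalence for every $n$. By boundedness, $S_p\aC$ is the increasing
union of the $S_p\aC_{\ge n}$, each of which is a union of components.
So $B\aC$ is the homotopy colimit of the $B\aC_{\ge n}$, and the claim
for $\aV$ follows.

Since cocartesian squares in $\aC$ are cartesian, the reindexing
$(a,b)\mapsto(p-b,p-a)$ identifies $B\aL$ with $B(\aL^{\op})$, naturally
in the class $\aL$. The claim for $\aH$ thus follows by applying the
same argument to $\aC^{\op}$.
\end{proof}

\section{The Proof of Theorems~\ref{thmtrunc}
and~\ref{thmfib}}\label{sechomotopy}

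Call a map \emph{horizontal} if its cofiber lies in $\aC_{\le0}$, and
\emph{vertical} if its cofiber lies in $\aC_{\ge1}$, that is, if its
fiber lies in $\aC_{\ge0}$. Both kinds of map are closed under
composition, and passing to $\aC^{\op}$ exchanges them. Call a
two-dimensional grid \emph{admissible} if its arrows are horizontal in
the first direction and vertical in the second. For an object $P$ of
$\aC$, let $D(P)$ be the realization of the bisimplicial space of
admissible grids in $\aC_{P/}$. Thus $D(0)=G(\aH,\aV)$. Every homotopy
we need comes from the following lemma.

\begin{lem}\label{lemhomotopy}
Let $\eta\colon\Phi\to\Psi$ be a natural transformation between
endofunctors of $\aC_{P/}$ that preserve admissible grids. Suppose that
the components of $\eta$ are horizontal and that its naturality square
at every vertical map is cocartesian. Then $\Phi$ and $\Psi$ induce
homotopic self-maps of $D(P)$. The same holds with ``horizontal'' and
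``vertical'' exchanged.
\end{lem}

\begin{proof}
Regard $\eta$ as a functor $[1]\times\aC_{P/}\to\aC_{P/}$. To an
admissible grid $X$ on $[p]\times[q]$ and a map $\alpha\colon[p]\to[1]$,
assign the diagram
\[
(a,b)\longmapsto\eta(\alpha(a),X_{a,b}).
\]
Away from the jump of $\alpha$, this agrees with $\Phi X$ or $\Psi X$.
Across the jump, each arrow is an arrow of $\Phi X$ followed by a
component of $\eta$, and each square is a square of $\Phi X$ pasted to a
naturality square at a vertical map. The diagram is therefore an
admissible grid. This gives a simplicial homotopy in $p$, natural in
$q$. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtrunc}]
We check that Lemma~\ref{lemhomotopy} applies to $\tau_{\ge0}X\to X$.
This map has cofiber $\tau_{\le-1}X$, so it is horizontal. If $f$ is
vertical, then $\tau_{\le-1}f$ is an equivalence, so the naturality
square at $f$ is cocartesian. Consequently $\tau_{\ge0}$ does not change
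the cofibers of vertical maps. It therefore preserves vertical maps, and
also cocartesian squares with two parallel vertical sides. If $f$ is
horizontal, then $\cof(\tau_{\ge0}f)$ is the fiber of
$\cof f\to\cof(\tau_{\le-1}f)$. Both of these objects lie in
$\aC_{\le0}$, so $\tau_{\ge0}f$ is horizontal.

Thus $\tau_{\ge0}$ induces a self-map of $D(0)$ homotopic to the
identity. Dually, so does $\tau_{\le0}$, by means of
$X\to\tau_{\le0}X$. The composite $\tau_{\le0}\tau_{\ge0}$ takes values
in $\aA$, and its restriction to $\aA$ is naturally equivalent to the
identity. It therefore gives a homotopy inverse to the inclusion
$G_{\aA}(\aH,\aV)\to D(0)$. Finally,
$G_{\aA}(\aH,\aV)=G_{\aA}(\aA,\Sigma\aA)$, because the cofiber of a map
in $\aA$ lies in $\aC_{\ge0}\cap\aC_{\le1}$.
\end{proof}

For Theorem~\ref{thmfib} we need to translate grids. A map $Q\to P$
determines an endofunctor $t_Q$ of $\aC_{P/}$, which sends $P\to X$ to
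$P\to X\to X/Q$. It does not change the cofiber of any map, so it
preserves admissible grids.

\begin{lem}\label{lemtranslate}
The map $t_Q\colon D(P)\to D(P)$ is homotopic to the identity, and the
forgetful map $U\colon D(P)\to D(0)$ is an equivalence.
\end{lem}

\begin{proof}
The natural maps
\[
X\longrightarrow X/\tau_{\ge0}Q\longrightarrow X/Q
\]
have cofibers $\Sigma\tau_{\ge0}Q$ and $\Sigma\tau_{\le-1}Q$. So the
first is vertical and the second is horizontal. These cofibers are
constant functors of $X$, so all naturality squares are cocartesian. Two
applications of Lemma~\ref{lemhomotopy} give $t_Q\simeq\id$.

Let $s\colon D(0)\to D(P)$ equip each entry with the zero map from $P$.
Then $Us\simeq\id$. The map $P\to X/P$ factors through $0$, naturally in
$X\in\aC_{P/}$, and so $t_P\simeq sUt_P$. As $t_P\simeq\id$, this gives
$sU\simeq\id$.
\end{proof}

We also need Theorem~B in the following form
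\cite[Proposition~1.6]{Segal}; see also \cite[\S6.1.3]{HTT}. Let
$Y_\bullet\to Z_\bullet$ be a map of simplicial spaces such that, for
every $\theta\colon[m]\to[r]$ and every $z\in Z_r$, the map from the
fiber over $z$ to the fiber over $\theta^*z$ is an equivalence. Then
$Y_0$ is the homotopy pullback of $|Y_\bullet|\to|Z_\bullet|$ along
$Z_0\to|Z_\bullet|$. By two-out-of-three, it is enough to check the
hypothesis for $m=0$.

\begin{proof}[Proof of Theorem~\ref{thmfib}]
Realize the grids defining $G(\aH,\aV,\aC)$ in the first two directions,
obtaining a map of simplicial spaces $c_3\colon Y_\bullet\to\Sdot\aC$.
We have $Y_0=D(0)$ and $S_0\aC\simeq*$. By Lemma~\ref{lemfiber}, the
fiber over $F\in S_r\aC$ is $D(P)$ with $P=\Omega F_{0,r}$. The same
lemma identifies the map on fibers induced by the vertex $a\in[r]$ with
\[
Ut_Q\colon D(P)\longrightarrow D(0),\qquad Q=\Omega F_{0,a}.
\]
This is an equivalence by Lemma~\ref{lemtranslate}, so Theorem~B
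applies.
\end{proof}

This completes the proof of Theorem~\ref{thmheart}.

\begin{rem}
Boundedness was used only for Theorem~\ref{thmhalf}. For an arbitrary
$t$-structure, Theorems~\ref{thmcollapse}, \ref{thmtrunc},
and~\ref{thmfib} still give a fiber sequence of the form
$B\aA\to B\aC_{\le0}\times B\aC_{\ge1}\to B\aC$.
\end{rem}

\section{The Proof of Theorem~\ref{thmcompare}}\label{seccompare}

It remains to return to the point-set category $\aP_R$. Comparisons of
this kind are well known \cite[\S7]{BGT}, and we include the short
argument. Let $\aM$ be the model category of left $R$-modules, and let
$\gamma\colon\aM\to\aM_\infty$ be its $\infty$-categorical localization
at the weak equivalences. We use two general facts. First, a pushout
along a Hurewicz cofibration is a homotopy pushout \cite[I.6.5]{EKMM},
so $\gamma$ takes it to a cocartesian square. Second, for every $k\ge0$,
the map
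\[
|w\Fun([k],\aM)|\longrightarrow\Map([k],\aM_\infty)
\]
induced by $\gamma$ is an equivalence. This holds for any simplicial
model category: its classification diagram is a complete Segal space up
to levelwise equivalence \cite[Theorem~8.3]{Rezk}, and that complete
Segal space presents the localization \cite[Theorem~3.8]{MG}.

By the first fact, $\gamma$ induces maps $|wS_n\aP_R|\to S_n\aC_R$,
natural in $[n]$. For $n=0$ both spaces are contractible. For $n\ge1$,
restriction to the top row gives a commutative square
\[
\xymatrix{
|wS_n\aP_R|\ar[r]\ar[d]&S_n\aC_R\ar[d]\\
|w\Fun([n-1],\aP_R)|\ar[r]&\Map([n-1],\aC_R).
}
\]
The right map is an equivalence. So is the bottom map, being the
restriction of the equivalence in the second fact to corresponding
unions of components. On the left, $wS_n\aP_R$ is equivalent to the full
subcategory of $w\Fun([n-1],\aP_R)$ on the chains of Hurewicz
cofibrations. Given any chain $X$, put $T_0=X_0$ and let $T_{a+1}$ be
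the mapping cylinder of $T_a\to X_a\to X_{a+1}$. This defines a functor
$T$ into that subcategory with a natural weak equivalence $T\to\id$, so
the left map is an equivalence too. Hence the top map is an equivalence.

Restricting to the components in which all entries have homotopy
concentrated in degree zero, we obtain an equivalence
$|wS_n\aP_R^0|\to S_n\aA_R$. Finally, the equivalence
$\pi_0\colon\aA_R\to\aE_R$ matches cofiber sequences with short exact
sequences, so $S_n\aA_R\to|wS_n\aE_R|$ is an equivalence. The composite
of these last two maps is the one induced by
$\pi_0\colon\aP_R^0\to\aE_R$. Realizing in $n$ proves
Theorem~\ref{thmcompare}, and completes the proof of the D\'evissage
Theorem.

\end{document}
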